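\documentclass[11pt]{amsart}

\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{A counting proof of Kang and Park's conjecture for $d\geq 62$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A17, 05A20, 11P81, 11P84}
\keywords{partitions, Alder-type inequalities, Kang--Park conjecture}

\begin{abstract}
Alder-type inequalities compare partitions that obey a gap condition with partitions that obey a congruence condition. In 2020, Kang and Park conjectured one such inequality: an integer $n$ has at least as many partitions into parts $\geq 2$ with gaps $\geq d$ as it has into parts $\equiv\pm2 \pmod{d+3}$ other than $d+1$. Duncan, Khunger, Swisher, and Tamura proved this for $d\geq 62$ by building on the work of Andrews and Yee on Alder's conjecture.

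We give a short, self-contained proof of their theorem. Once $n$ is measured in units of $d+3$, each side has an elementary bound that is independent of $d$, and the theorem reduces to one easy inequality for the ordinary partition function. The same bounds prove two further conjectures of these authors for all $d\geq 62$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a partition of $n$ we mean a way of writing $n$ as an unordered sum of positive integers, its parts. We write $p(n)$ for the number of partitions of $n$, with $p(0)=1$, and $p(n\mid\text{condition})$ for the number that satisfy a given condition. Several classical theorems relate the two functions
\begin{align*}
q_d^{(a)}(n)&:=p(n\mid \text{parts are $\geq a$ and any two differ by at least $d$}),\\
Q_d^{(a)}(n)&:=p(n\mid \text{parts are congruent to $\pm a$ modulo $d+3$}).
\end{align*}
Euler's theorem on distinct and odd parts says that they agree for $(d,a)=(1,1)$, and the Rogers--Ramanujan identities say that they agree for $(d,a)=(2,1)$ and $(2,2)$. A theorem of Schur gives $q_3^{(1)}(n)\geq Q_3^{(1)}(n)$.

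In 1956, Alder \cite{Alder} asked whether $q_d^{(1)}(n)\geq Q_d^{(1)}(n)$ always holds. Andrews \cite{Andrews71} settled the cases $d=2^r-1$, $r\geq4$, in 1971, and Yee \cite{Yee} settled $d=7$ and $d\geq32$ in 2008. The last cases were obtained in 2011 by Alfes, Jameson, and Lemke Oliver \cite{AJLO}, using effective asymptotics and computation.

The corresponding inequality for $a=2$ can fail. In 2020, Kang and Park \cite{KP} proposed to repair it by forbidding a single part. For $1\leq a\leq d+2$, put
\begin{align*}
Q_d^{(a,-)}(n)&:=p(n\mid \text{parts are congruent to $\pm a$ modulo $d+3$, and none equals $d+3-a$}),\\
\Delta_d^{(a,-)}(n)&:=q_d^{(a)}(n)-Q_d^{(a,-)}(n).
\end{align*}

\begin{conjecture}[Kang, Park \cite{KP}, 2020]\label{conj:KP}
The inequality $\Delta_d^{(2,-)}(n)\geq0$ holds for all positive integers $d$ and $n$.
\end{conjecture}

Kang and Park verified this for even $n$ when $d=2^r-2$ with $r\geq5$. Our purpose is to give a simple proof of the main theorem of Duncan, Khunger, Swisher, and Tamura \cite[Theorem 1.3]{DKST}.

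\begin{theorem}[Duncan, Khunger, Swisher, Tamura \cite{DKST}, 2021]\label{thm:main}
If $d\geq62$ and $n\geq1$, then
\[
\Delta_d^{(2,-)}(n)\geq0.
\]
\end{theorem}

The proof in \cite{DKST} separates the parities of $d$ and $n$ and reduces the theorem to a shifted form of Alder's inequality. That inequality rests on a generalization of Schur's theorem due to Andrews \cite{Andrews69}, and on two substantial constructions of Yee \cite[Lemmas 2.2 and 2.7]{Yee}, a sign-reversing involution and a piecewise injection. Cho, Kang, and Kim \cite{CKK} used the same foundation to show that for $d=126$ and $d\geq253$ the part $d+1$ may be restored, apart from three values of $n$ when $d$ is odd. Sturman and Swisher \cite{SS} proved Conjecture \ref{conj:KP} for $d=1$, and for $6\leq d\leq61$ by the analytic and computational method of \cite{AJLO}.

Like \cite{AJLO} and \cite{SS}, we compare an upper bound for one side with a lower bound for the other. The difference is that our bounds come from direct counting and serve for all $d\geq62$ at once. If $k\geq 2$ and $k^2\leq n/(d+3)<(k+1)^2$, we show that
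\begin{equation}\label{eq:chain}
Q_d^{(2,-)}(n)\ \leq\ p\bigl(2(k+1)^2-1\bigr)\ \leq\ \frac{\bigl(32k(k-1)\bigr)^k}{k!\,(k+1)!}\ \leq\ q_d^{(2)}(n).
\end{equation}
For $n<4(d+3)$, it is enough to count partitions with at most two parts. No case of Alder's conjecture and no identity of Schur or Rogers--Ramanujan type is used. About partitions we assume only Euler's generating function for $p$ and the three values $p(17)$, $p(31)$, and $p(49)$.

The argument also applies to two conjectures in \cite{DKST}. The first \cite[Conjecture 1.4]{DKST} asserts that $\Delta_d^{(3,-)}(n)\geq0$ for all $d$ and $n$. Multiples of $3$ with $d\geq93$ are treated in \cite{DKST}, and Inagaki and Tamura \cite{IT} proved the cases $d=1,2,91,92,93$ and $d\geq187$. Our proof of Theorem \ref{thm:main} gives the following with no extra work.

\begin{theorem}\label{thm:three}
If $d\geq62$ and $n\geq1$, then
\[
\Delta_d^{(3,-)}(n)\geq0.
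\]
\end{theorem}

For the second, let $Q_d^{(a,-,-)}(n)$ be defined like $Q_d^{(a,-)}(n)$ but with the part $a$ forbidden as well, and put $\Delta_d^{(a,-,-)}(n):=q_d^{(a)}(n)-Q_d^{(a,-,-)}(n)$. According to \cite[Conjecture 1.5]{DKST}, this difference is nonnegative whenever $1\leq a\leq d+2$. Armstrong, Ducasse, Meyer, and Swisher \cite{ADMS} proved this when $\lceil d/a\rceil\geq105$. We obtain a threshold for $d$ that does not depend on $a$, which to our knowledge is new.

\begin{theorem}\label{thm:general}
If $d\geq62$, $1\leq a\leq d+2$, and $n\geq1$, then
\[
\Delta_d^{(a,-,-)}(n)\geq0.
\]
\end{theorem}

\noindent This contains \cite[Theorems 1.6 and 1.8]{DKST} and leaves only finitely many pairs $(a,d)$ undecided.

The paper is arranged as follows. Section \ref{sec:prelim} contains the two counting lemmas behind the outer inequalities in \eqref{eq:chain}, and Section \ref{sec:p} proves the middle one. In Section \ref{sec:main} we deduce Theorems \ref{thm:main} and \ref{thm:three}. Section \ref{sec:general}, which is not needed for those theorems, proves Theorem \ref{thm:general}. We close in Section \ref{sec:discussion} with a comment on the range of $d$.

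\section{Preliminaries}\label{sec:prelim}

From now on we write
\[
M:=d+3.
\]
We use freely that $p$ is nondecreasing, as one sees by appending a part $1$.

The first lemma bounds the congruence side from above. Replacing each allowed part by a smaller one and making up the loss with ones is the idea behind a comparison theorem of Andrews \cite[Theorem 3]{Andrews71}; see also \cite{Yee} and \cite[Lemma 2.2]{DKST}. Here we also rescale the number being partitioned.

\begin{lemma}\label{lem:upper}
Let $x_1<x_2<\cdots$ be positive integers such that $x_i\geq iM/2$ for all $i\geq2$. Then $n$ has at most $p(\lfloor 2n/M\rfloor)$ partitions with parts in $\{x_1,x_2,\ldots\}$.
\end{lemma}

\begin{proof}
Given such a partition, delete the parts equal to $x_1$ and replace each remaining part $x_i$ by $i$. The new parts sum to at most $2n/M$, so we may append ones to obtain a partition of $\lfloor 2n/M\rfloor$. The result records the multiplicity of every $x_i$ with $i\geq2$, and these multiplicities, together with $n$, determine that of $x_1$. Hence the map is injective.
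\end{proof}

The second lemma bounds the gap side from below. It combines the usual addition of a staircase with the classical comparison between partitions and ordered sums (compare \cite{EL}).

\begin{lemma}\label{lem:lower}
Let $a,d,k\geq1$, and suppose that $m:=n-(k+1)a-d\binom{k+1}{2}$ is nonnegative. Then
\[
q_d^{(a)}(n)\geq\frac{m^k}{k!\,(k+1)!}.
\]
\end{lemma}

\begin{proof}
The equation $y_0+\cdots+y_k=m$ has $\binom{m+k}{k}\geq m^k/k!$ solutions in nonnegative integers. Sorting is at most $(k+1)!$-to-one, so at least $m^k/(k!\,(k+1)!)$ solutions satisfy $y_0\leq\cdots\leq y_k$. For each of these, the numbers $y_i+a+id$ with $0\leq i\leq k$ form a partition counted by $q_d^{(a)}(n)$, and different sorted solutions give different partitions.
\end{proof}

For small $n$ we simply count the partition $(n)$ and the partitions $(n-j,j)$ with $a\leq j\leq (n-d)/2$. This gives
\begin{equation}\label{eq:two}
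q_d^{(a)}(n)\geq 2+\left\lfloor\frac{n-d-2a}{2}\right\rfloor\qquad\text{for } n\geq d+2a.
\end{equation}

\section{An inequality for the partition function}\label{sec:p}

In this section we prove the middle inequality of \eqref{eq:chain}. For $k\geq2$, set
\[
N_k:=2(k+1)^2-1,\qquad L_k:=\frac{\bigl(32k(k-1)\bigr)^k}{k!\,(k+1)!}.
\]
All values of $p$ quoted in this paper can be read from MacMahon's table in \cite{HR}.

\begin{proposition}\label{prop:p}
For every $k\geq2$ we have $p(N_k)\leq L_k$.
\end{proposition}

\begin{proof}
For $k=2,3,4$ the values are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
k & N_k & p(N_k) & \lfloor L_k\rfloor\\
\hline
2 & 17 & 297 & 341\\
3 & 31 & 6842 & 49152\\
4 & 49 & 173525 & 7549747\\
\hline
\end{array}
\]

For $k\geq5$ we use a textbook estimate (see \cite[Section 14.7]{Apostol}, where this form is credited to van Lint). Let $t>0$. Since $p$ is nondecreasing and $e^{rt}-1\geq rt$,
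\[
\frac{p(N)e^{-Nt}}{1-e^{-t}}\leq\sum_{j\geq0}p(j)e^{-jt}
=\prod_{i\geq1}\frac{1}{1-e^{-it}}
=\exp\Biggl(\sum_{r\geq1}\frac{1}{r(e^{rt}-1)}\Biggr)
\leq e^{\pi^2/(6t)}.
\]
Take $N=N_k$ and $t=1/(k+1)$. As $1-e^{-t}\leq t$ and $2+\pi^2/6<3.65<\log40$, we obtain
\begin{equation}\label{eq:pbound}
p(N_k)<\frac{40^{k+1}}{k+1}.
\end{equation}
In particular, $p(N_k)<7\cdot40^k$ for $k\geq5$.

On the other hand, $L_5=40^5\cdot2^{20}/86400>7\cdot40^5$, and Bernoulli's inequality gives, for $k\geq2$,
\begin{equation}\label{eq:ratio}
\frac{L_{k+1}}{L_k}=\frac{32k}{k+2}\left(1+\frac{2}{k-1}\right)^k\geq16\cdot3>40.
\end{equation}
Hence $L_k>7\cdot40^k>p(N_k)$ for all $k\geq5$.
\end{proof}

\section{A short proof of the theorem of Duncan, Khunger, Swisher, and Tamura}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:three}]
Let $d\geq62$ and $a\in\{2,3\}$. In increasing order, the parts allowed by $Q_d^{(a,-)}(n)$ are
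\[
x_1=a,\qquad x_{2j}=jM+a,\qquad x_{2j+1}=(j+1)M-a\qquad(j\geq1).
\]
Since $a<M/2$, we have $x_i\geq iM/2$ for $i\geq2$. Thus by Lemma \ref{lem:upper},
\begin{equation}\label{eq:Qp}
Q_d^{(a,-)}(n)\leq p(\lfloor2n/M\rfloor).
\end{equation}

\underline{Case I:} Let $n\geq4M$, and choose $k\geq2$ with $k^2M\leq n<(k+1)^2M$. The number $m$ in Lemma \ref{lem:lower} satisfies
\[
m\geq k^2(d+3)-3(k+1)-d\binom{k+1}{2}=d\binom k2+3(k^2-k-1)\geq(d+2)\binom k2\geq32k(k-1).
\]
Therefore \eqref{eq:Qp}, Proposition \ref{prop:p}, and Lemma \ref{lem:lower} give, in that order,
\[
Q_d^{(a,-)}(n)\leq p(N_k)\leq L_k\leq q_d^{(a)}(n).
\]

\underline{Case II:} Let $n<4M$. If $n<a$, both functions vanish. If $a\leq n<M+a$, only the part $a$ is available, so $Q_d^{(a,-)}(n)\leq1\leq q_d^{(a)}(n)$.

If $M+a\leq n<2M-a$, the only other available part is $M+a$, and it occurs at most once. Since $M+a\geq d+2a$, we get $Q_d^{(a,-)}(n)\leq2\leq q_d^{(a)}(n)$ from \eqref{eq:two}.

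Finally, if $2M-a\leq n<4M$, then $n-d-2a\geq d-3\geq59$. Hence \eqref{eq:two} gives $q_d^{(a)}(n)\geq31$, while \eqref{eq:Qp} gives $Q_d^{(a,-)}(n)\leq p(7)=15$.
\end{proof}

\section{An extension to arbitrary $a$}\label{sec:general}

In this section we apply the same lemmas when $a$ may be as large as $M-1$. The staircase in Lemma \ref{lem:lower} is then larger, so more of the small values of $n$ need separate attention.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Abbreviate $q(n):=q_d^{(a)}(n)$ and $Q(n):=Q_d^{(a,-,-)}(n)$, and put $b:=\min(a,M-a)$, so that $1\leq b\leq M/2$. The parts allowed by $Q(n)$ are $jM+b$ and $(j+1)M-b$ for $j\geq1$, where the two lists coincide if $b=M/2$. The $i$th smallest allowed part is at least $(i+1)M/2$, so Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:Qp2}
Q(n)\leq p(\lfloor2n/M\rfloor).
\end{equation}
Also, $d+2a\leq3M-5$ and $M\geq65$, so \eqref{eq:two} gives
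\begin{equation}\label{eq:two2}
q(n)\geq2+\left\lfloor\frac{65(u-3)+5}{2}\right\rfloor\qquad\text{if } n\geq uM \text{ and } u\geq3.
\end{equation}

\underline{Case I:} Let $n<4M$. A partition counted by $Q(n)$ that has more than one part must be one of
\[
(M+b,M+b),\quad(2M-b,M+b),\quad(2M+b,M+b),\quad(M+b,M+b,M+b),\quad(2M-b,2M-b).
\]
Their sums are $2M+2b$, $3M$, $3M+2b$, $3M+3b$, and $4M-2b$. The middle three sums are distinct, so after allowing for the partition $(n)$ we have $Q(n)\leq4$. If $n\geq3M$, then $q(n)\geq4$ by \eqref{eq:two2}.

If $n<3M$, only the first of the five partitions can occur, so $Q(n)\leq2$. If $Q(n)=1$, then $n>M>a$ and so $q(n)\geq1$. If $Q(n)=2$, then $n=2M+2b$ is itself an allowed part, which forces $2M+2b=3M-b$. In that event $a\leq2M/3$ and $n=8M/3>d+2a$, so $q(n)\geq2$ by \eqref{eq:two}.

\underline{Case II:} Let $4M\leq n<16M$. We divide this range into six intervals $uM\leq n<vM$, on each of which $Q(n)\leq p(2v-1)$ by \eqref{eq:Qp2}. For $u\leq6$ we bound $q(n)$ by \eqref{eq:two2}. For $u\geq7$ we use Lemma \ref{lem:lower} with $k=2$ and $m\geq n-6M$, which gives $q(n)\geq65^2(u-6)^2/12$. The results are as follows.
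\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
(u,v) & (4,5) & (5,6) & (6,7) & (7,9) & (9,14) & (14,16)\\
\hline
Q(n)\leq & 30 & 56 & 101 & 297 & 3010 & 6842\\
\hline
q(n)\geq & 37 & 69 & 102 & 352 & 3168 & 22533\\
\hline
\end{array}
\]

\underline{Case III:} Let $k^2M\leq n<(k+1)^2M$ with $k\geq4$. We apply Lemma \ref{lem:lower} with $k-1$ in place of $k$. Since $a,d\leq M$, we have $m=n-ka-d\binom k2\geq M\binom k2\geq32k(k-1)$, and so
\[
q(n)\geq\frac{\bigl(32k(k-1)\bigr)^{k-1}}{(k-1)!\,k!}=\frac{k+1}{32(k-1)}\,L_k>\frac{L_k}{32}.
\]
By \eqref{eq:Qp2}, it remains to check that $L_k\geq32\,p(N_k)$. For $k=4$ this follows from the table in Section \ref{sec:p}. For $k=5$ and $k=6$ we have $p(71)=4697205$ and $p(97)=133230930$, while $L_5>10^9$ and $L_6>4\cdot10^{10}$. Lastly, $L_7>40^7\cdot2^{35}/(7!\,8!)>160\cdot40^7$. Thus for $k\geq7$, \eqref{eq:ratio} and \eqref{eq:pbound} give $L_k>160\cdot40^k>32\,p(N_k)$.
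\end{proof}

\section{Discussion of the range of $d$}\label{sec:discussion}

In \cite{DKST}, the number $62$ is twice the point from which the results of Andrews and Yee together cover every $d$. In our argument it has no structural meaning. The ratio in \eqref{eq:ratio} tends to $32e^2\approx236$, where $40$ would suffice, and the only close comparison in the proof of Proposition \ref{prop:p} is $297\leq341$ at $k=2$. Shorter intervals for small $n$ would therefore lower the threshold, at the price of a longer table. We have not pursued this, and we make no claim about the cases $d=3,4,5$ of Conjecture \ref{conj:KP} that were left open in \cite{SS}.

\end{document}
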